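# A short proof of the gluing theorem for normally generic $J$-holomorphic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of J.-C. Sikorav's description of the space of stable $J$-curves near a normally generic one. A Laurent splitting transfers the Cauchy–Riemann equation from the smoothed surfaces to a fixed Banach space of sections over the nodal surface. A single elementary estimate then gives the existence, uniqueness and continuity of the glued curves, and shows that every nearby curve is one of them. We also correct the way the automorphism group enters the statement.

## 1. Introduction and statement of the result

Gluing of $J$-holomorphic curves goes back to A. Floer [F]. It describes the curves near a nodal one, each node opening on the model $\{xy=t\}$. Curves of arbitrary genus were treated in [RT], [FO], [LT] and [Sie]. Sikorav [Sik2] stated the result under the natural hypothesis that the linearized equation is onto when the complex structure of the source may vary. This is the theorem that we prove again here.

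Let $V$ be a manifold of dimension $2n$. Let $\mathcal J(V)$ be the space of almost complex structures of class $C^{N,\alpha}$, $2\le N\le\infty$, with convergence on compact sets. Write $\overline{\mathcal M}_g(V,J,A)$ for the space of stable $J$-curves of genus $g$ and class $A$, and $\overline{\mathcal M}_g(V,A)$ for the union of these spaces over $J\in\mathcal J(V)$. The expected complex dimension is
$$i(A,g)=\langle c_1(TV),A\rangle+(n-3)(1-g).$$

Fix $C_0=[\Sigma_0,f_0]\in\overline{\mathcal M}_g(V,J_0,A)$, with $m$ nodes and automorphism group $\Gamma_0$. This group acts on the space of gluing parameters $\mathbf C^m=\bigoplus_i T_i^+\otimes T_i^-$, where $T_i^\pm$ are the tangent lines at the $i$-th node. Differentiating $\bar\partial_{j,J_0}f=\frac12(df+J_0\,df\,j)$ at $(j_0,f_0)$ gives
$$\widetilde D_{f_0}:\Omega^{0,1}(T\Sigma_0)\times\Gamma(f_0^*TV)\to\Omega^{0,1}(f_0^*TV),\qquad(\mu,\xi)\mapsto\tfrac12J_0\,df_0\,\mu+D_{f_0}\xi .$$
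Forms live on the normalization, and the sections $\xi$ are continuous at the nodes. The curve $C_0$ is *normally generic* if $\widetilde D_{f_0}$ is onto.

**Theorem 1.** *Let $C_0$ be normally generic. Then, for some complex linear action of $\Gamma_0$ on $\mathbf C^{i(A,g)-m}$, there is a local homeomorphism*
$$\widetilde\phi:\big(\overline{\mathcal M}_g(V,A),C_0\big)\to\Big(\big(\mathbf C^m\times\mathbf C^{i(A,g)-m}\big)/\Gamma_0\times\mathcal J(V),\ ([0],J_0)\Big)$$
*which commutes with the projections to $\mathcal J(V)$. Thus it restricts to a chart $\phi_J$ of $\overline{\mathcal M}_g(V,J,A)$ for each $J$ near $J_0$. The curve with coordinates $(t,k,J)$ keeps the $i$-th node if and only if $t_i=0$.*

*Remark.* In [Sik2] the model is written $\mathbf C^m\times(\mathbf C^{i(A,g)-m}/\Gamma_0)$. This agrees with ours when $\Gamma_0$ acts trivially on $\mathbf C^m$, in particular when $\Gamma_0=\{\mathrm{Id}\}$. In general the product form is false, as we show in section 4.

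The usual proof works on Banach spaces which vary with $t$; see [MS, Chapter 10], [Sik2] and the very complete account in [P, Appendix B]. One builds an approximate solution and a uniformly bounded right inverse, and compares the kernels for different $t$. Continuity and surjectivity of the gluing map then need separate arguments.

Other treatments first identify the varying spaces. B. Siebert [Sie] uses weighted Calderón–Zygmund estimates and Banach bundles of Čech cochains. V. Shevchishin [Sh, §5] uses uniformly bounded families of operators on the annuli, including right inverses of $\bar\partial$. H. Hofer, K. Wysocki and E. Zehnder [HWZ], followed by M. Swaminathan [Sw], use anti-gluing and the polyfold implicit function theorem.

We need none of these constructions. Up to a fixed cutoff, a function on $\{xy=t\}$ is uniquely of the form $u^+(x)+u^-(y)-u(0)$, where $u^\pm$ are *holomorphic on the discs of radius $|t|^{1/2}$*. These discs are exactly the part of $\Sigma_0$ which gluing removes. So the $J$-holomorphy equation outside the discs and the equation $\bar\partial u=0$ inside them together form one equation on $\Sigma_0$. It turns out to be a small Lipschitz perturbation of the linearized equation at $C_0$, and the contraction principle applies.

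Several ingredients are borrowed.

- For holomorphic functions, the Laurent splitting is used by S. Ivashkovich and Shevchishin [IS2]. See also [RS] and [RRS] for the integrable case.
- Completing the equation by a linear one on the discarded part is the idea of "filling" in [HWZ].
- Formula (2) below is the gluing formula for sections in [MS] and [Sik2], with a fixed cutoff.
- That operators need only depend on $t$ continuously on each vector is stressed in [Sie].
- Subtracting two equations to pass from $C^0$ to $L_1^p$ smallness occurs in [Sik2, 3.3].

I have not found the resulting argument in the literature.

We quote only classical results: local elliptic regularity, Riemann–Roch, and the local structure of the Deligne–Mumford space. None of them concerns $J$-holomorphic maps on degenerating annuli.

**Organization of the paper.** Section 2 is the standard reduction to maps defined on an explicit family of surfaces. Section 3 contains the gluing argument. Section 4 gives the example announced in the remark.

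## 2. The stable $J$-curves near $C_0$

We use the following local regularity facts ([Sik1], [MS, Appendix B]). A $J$-holomorphic map of Sobolev class $L_1^4$ on a smooth surface is of class $C^2$. If the structures on the source and target converge, then uniform convergence of such maps implies $C^1$ convergence on compact sets.

### 2.1. The topology

We take the topology used in [Sik2]. Thus $[\Sigma_\nu,f_\nu]\to[\Sigma,f]$ if $J_\nu\to J$ and there are continuous maps $\kappa_\nu:\Sigma_\nu\to\Sigma$ such that:

- the preimage of each node is a node or a circle;
- over the smooth part, $\kappa_\nu$ is a diffeomorphism whose dilatation tends to $1$ locally uniformly;
- $\sup\operatorname{dist}(f_\nu,f\circ\kappa_\nu)\to0$.

The first two conditions, together with convergence of the marked points, give the usual topology of $\overline{\mathcal M}_{g,l}$ ([Mo], [HK]).

Suppose that $\Sigma_\nu$ and $\Sigma$ are the fibres over $s_\nu\to s$ of a holomorphic family of nodal curves. We say that $f_\nu\to f$ *in the family* if $f_\nu(z_\nu)\to f(z)$ whenever $z_\nu\to z$ in the total space.

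**Lemma.** *Let $J_\nu\to J$. Then $[\Sigma_\nu,f_\nu]\to[\Sigma,f]$ if and only if $f_\nu\to f$ in some family.*

**Proof.** A family is induced from $\{xy=t\}$ near the nodes and is differentiably trivial elsewhere. This provides maps $\kappa_\nu$ with $\sup_z\operatorname{dist}(z,\kappa_\nu z)\to0$, and proves one implication.

Conversely, let the $\kappa_\nu$ be given. Mark $l$ points on $\Sigma$ so that no nontrivial automorphism is left, and mark their preimages on $\Sigma_\nu$. Near this marked curve, $\overline{\mathcal M}_{g,l+1}\to\overline{\mathcal M}_{g,l}$ is the universal family [ACG], and it has $\Sigma$ and $\Sigma_\nu$ as fibres. By the description of the topology of $\overline{\mathcal M}_{g,l+1}$, the maps $\kappa_\nu^{-1}$ tend to the inclusion of $\Sigma$, locally uniformly away from the nodes and marked points.

Let $O$ be a small neighbourhood in $\Sigma$ of one of these points, and $O'$ a slightly larger ball in the total space. For large $\nu$, each component of $\Sigma_\nu\setminus O'$ misses $\kappa_\nu^{-1}(\partial O)$ and has a point outside $\kappa_\nu^{-1}(O)$. Hence $\kappa_\nu^{-1}(O)\subset O'$. So $\sup_z\operatorname{dist}(z,\kappa_\nu z)\to0$, and $f_\nu\to f$ in this family. ∎

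### 2.2. An explicit family of sources

1) Around each image of a node, choose a centred chart of $V$ in which $J_0(0)$ is the standard structure $J_{\rm st}$ of $\mathbf C^n$. Choose a smooth metric on $V$ which is Euclidean in these charts.

2) On the image of each nonconstant component choose three points $q$, avoiding the finitely many critical values of $f_0$ and images of nodes. Each $f_0^{-1}(q)$ is finite. Choose a complex hyperplane of $T_qV$ transverse to all the branches of $f_0$ at $q$, and exponentiate a small closed ball in it. Let $H$ be the union of these balls.

If the balls are small enough, $f_0$ meets $H$ only at the points $q$, and transversally. Put $P=f_0^{-1}(H)$. Then $(\Sigma_0,P)$ is stable. So the group $G$ of automorphisms of $\Sigma_0$ preserving the set $P$ is finite, and it contains $\Gamma_0$.

3) Choose a $G$-invariant complex subspace $W\subset\Omega^{0,1}(T\Sigma_0)$, made of smooth forms vanishing near $P$ and the nodes, which is complementary to
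$$\{\bar\partial\theta:\ \theta\text{ a vector field vanishing at }P\text{ and the nodes}\}.$$
It exists because one can solve $\bar\partial$ locally and average over $G$. Its dimension is $3g-3+|P|-m$. For small $v\in W$, let $j_v=(1+v)^{-1}j_0(1+v)$ be the structure with Beltrami coefficient $v$.

4) Let $\Delta$ be the closed unit disc and $A_t=\{(x,y)\in\Delta^2: xy=t\}$. Identify disjoint neighbourhoods of the nodes with $A_0$, in such a way that $G$ permutes and rotates the discs. Take them so small that they miss $P$ and the supports of the forms in $W$, and that $f_0$ maps them very near the centres of the charts.

For $t\in\mathbf C^m$ with $|t|=\max|t_i|<1/4$, let $U_t\subset\Sigma_0$ be the union of the discs $\{|x|<|t_i|^{1/2}\}$ and $\{|y|<|t_i|^{1/2}\}$. The surface $\Sigma_t$ is obtained from $\Sigma_0\setminus U_t$ by sewing the boundary circles according to $xy=t_i$. This replaces the $i$-th copy of $A_0$ by $A_{t_i}$. We regard maps on $\Sigma_t$ as maps on $\Sigma_0\setminus U_t$.

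The marked curves $(\Sigma_t,j_v,P)$ form a holomorphic family over a neighbourhood $B$ of $0$ in $\mathbf C^m\times W$. The group $G$ acts on this family, linearly on the base. It is the Kuranishi family of $(\Sigma_0,P)$. For $B$ small and invariant it has the following properties ([ACG, Chapter XI], [RS], [HK]).

(a) It is universal at each point of $B$. That is, any holomorphic deformation of one of its marked fibres is locally induced from it, compatibly with the identification of that fibre.

(b) Any isomorphism between two fibres which fixes each point of $P$ is induced by an element of $G$.

After shrinking $B$, property (b) also holds for isomorphisms which permute $P$. Indeed $\overline{\mathcal M}_{g,|P|}$ is Hausdorff, so a permutation not realized by $G$ is not realized between fibres near $\Sigma_0$.

### 2.3. Reduction to a space of maps

Let $Z$ be the set of $(t,v,J,f)$ such that $(t,v)\in B$, the map $f:(\Sigma_t,j_v)\to(V,J)$ is holomorphic of class $A$, and $f(P)\subset H$. We topologize it by convergence of $(t,v,J)$ and convergence of $f$ in the family. This topology is metrizable, by means of the Hausdorff distance between graphs. The group $G$ acts on $Z$, and the stabilizer of $c_0=(0,0,J_0,f_0)$ is $\Gamma_0$.

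**Proposition.** *The germ of $\overline{\mathcal M}_g(V,A)$ at $C_0$ is homeomorphic, by the obvious map, to the germ of $Z/\Gamma_0$ at $c_0$.*

**Proof.** Call $f$ transverse if $f^{-1}(H)$ consists of smooth points at which $f$ meets the interior of $H$ transversally. Suppose that $f$ is transverse and $f_\nu\to f$ in a family. By $C^1$ convergence, $f_\nu$ is eventually transverse, and $f_\nu^{-1}(H)$ consists of one point near each point of $f^{-1}(H)$. So the transverse maps with $f^{-1}(H)=P$ form a $G$-invariant open subset $Z'\ni c_0$ of $Z$.

The map $Z'/G\to\overline{\mathcal M}_g(V,A)$ is continuous by 2.1. It is injective by (b), since an isomorphism between two maps in $Z'$ preserves $P$.

To see that it is open, let $C_\nu$ converge to the image of $c\in Z'$. Realize this convergence in a family, and mark the points $f_\nu^{-1}(H)$, which converge to $P$. Adding the positions of the marked points to the parameters of the family gives a deformation of the marked source of $c$. By (a), for large $\nu$ the $C_\nu$ are images of points $c_\nu\to c$.

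Finally, $Z'/G$ and $Z/\Gamma_0$ agree near $c_0$ because $G$ is finite. ∎

## 3. Proof of Theorem 1

It remains to find a $\Gamma_0$-equivariant chart of $Z$ at $c_0$. We proceed as follows.

1) We write the equation on $\Sigma_0$ and linearize it (3.1).

2) We use the Laurent splitting (3.2) to transfer the equation on $\Sigma_t$ to $\Sigma_0$ (3.3).

3) We compare the new equation with the linear one (3.4).

4) This comparison gives the solutions, and shows that there are no others (3.5).

Fix a $G$-invariant conformal metric on the normalization of $\Sigma_0$, Euclidean on the discs of 2.2. We write $\|\cdot\|$ for the $L_1^4$ norm, which dominates the $C^{1/2}$ norm, and $\|\cdot\|_p$ for the $L^p$ norm. All norms are taken on $\Sigma_0$. Constants $C$ do not depend on $t$.

### 3.1. The equation on $\Sigma_0$

Let $E=f_0^*TV$, with the connection $\nabla$ induced by the Levi-Civita connection. Let $\Pi\alpha=\frac12(\alpha+J_0\,\alpha\,j_0)$ be the projection of $E$-valued $1$-forms onto $(0,1)$-forms.

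On each $A_0$ the chart trivializes $E$, so that $\nabla=d$ and $\exp_{f_0}\zeta=f_0+\zeta$. There, $\partial$ and $\bar\partial$ will refer to $J_{\rm st}$. Since $J_0\circ f_0$ is Lipschitz and equals $J_{\rm st}$ at the node, $\Pi$ is injective on $J_{\rm st}$-antilinear forms, and
$$|\Pi\alpha|\le C|x|\,|\alpha|\quad\text{if $\alpha$ is $J_{\rm st}$-linear.}\tag{1}$$
The same holds on the $y$-branch.

For a small section $\zeta$ of $E$ and $f=\exp_{f_0}\zeta$, the chain rule gives
$$\Pi\big((d\exp_\zeta)^{-1}\,\bar\partial_{j_v,J}f\big)=a_J(v,\zeta)\,\nabla\zeta+b_J(v,\zeta).$$
The coefficients $a_J,b_J$ depend only on the point $z$ and on $w=(v,\zeta(z))$. They and their first derivatives in $w$ are continuous in $(J,z,w)$. Moreover $a_{J_0}(0)=\Pi$ and $b_{J_0}(0)=0$.

For $(J,w)$ near $(J_0,0)$, this expression vanishes exactly where $\bar\partial_{j_v,J}f$ does. Indeed $\Pi$ is injective on forms which are antilinear for structures close to $(j_0,J_0)$.

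Put
$$X=W\times\{\xi\in L_1^4(E):\ \xi(p)\in TH\text{ for }p\in P\},\qquad Y=L^4\Omega^{0,1}(E).$$
Let $\beta$ be the derivative of $b_{J_0}$ at $w=0$. The derivative of $j_v$ at $0$ is $v\mapsto 2j_0v$. So the linearized operator $D:X\to Y$ is
$$D(v,\xi)=\Pi\nabla\xi+\beta(v,\xi)=\widetilde D_{f_0}(2j_0v,\xi)=D_{f_0}\xi-df_0\,v.$$

**Proposition.** *The operator $D$ is onto. Its kernel $K$ is isomorphic to a complex representation of $\Gamma_0$ of dimension $i(A,g)-m$.*

**Proof.** By ellipticity, normal genericity does not depend on the differentiability classes used. So each element of $Y$ can be written $D_{f_0}\xi-df_0\,\mu$ with $\xi\in L_1^4$ and $\mu$ smooth.

Let $\theta$ be a vector field vanishing at the nodes. Invariance of the equation under reparametrization gives $D_{f_0}(df_0\,\theta)=df_0\,\bar\partial\theta$ (see [IS1]). So we may add $(\bar\partial\theta,df_0\,\theta)$ to $(\mu,\xi)$. A first choice of $\theta$ achieves $\xi(p)\in TH$ on $P$. A second, vanishing on $P$, achieves $\mu\in W$. Thus $D$ is onto. By Riemann–Roch, half its real index is
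$$\langle c_1(TV),A\rangle+n(1-g)-|P|+\dim W=i(A,g)-m.$$

The complex antilinear part of $D$ has order zero, hence is compact. So for every real irreducible representation $R$ of $\Gamma_0$, the surjective operator $\operatorname{Hom}_{\Gamma_0}(R,D)$ has even index. Thus the irreducibles of real type occur in $K$ with even multiplicity. The other irreducibles carry invariant complex structures, and therefore so does $K$. ∎

### 3.2. Splitting functions on $A_t$

In this paragraph we consider one node, and $|t|<1/4$. Fix a smooth radial function $\chi:\Delta\to[0,1]$, equal to $1$ on $\{|x|\le1/2\}$ and to $0$ near $\partial\Delta$.

An element $u\in L_1^4(A_0,\mathbf C^n)$ is a pair $u^+(x),u^-(y)$ with a common value $u(0)$ at the origin. Extend it to $\Delta^2$ by
$$\hat u(x,y)=u(0)+\chi(y)\big(u^+(x)-u(0)\big)+\chi(x)\big(u^-(y)-u(0)\big).\tag{2}$$
On the annulus $|t|^{1/2}\le|x|\le1$, put $\iota(x)=t/x$ and
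$$T_tu=\chi\cdot\big(u^-\circ\iota-u(0)\big),\qquad S_tu=d\chi\cdot\big(u^-\circ\iota-u(0)\big)+\chi\cdot\iota^*\partial u^-.$$
Define them symmetrically on the other branch, and set them equal to $0$ on $U_t$. In particular $T_0=S_0=0$.

The restriction of $\hat u$ to $A_t$, read on $A_0\setminus U_t$, is $u+T_tu$. Note that $T_tu$ and $S_tu$ depend only on $u|_{U_t}$. If $u$ is holomorphic on $U_t$, then $S_tu=d(T_tu)$ on $A_0\setminus U_t$.

**Lemma.**

*i) For each $f\in C^2(A_t,\mathbf C^n)$ there is a unique $u\in L_1^4(A_0,\mathbf C^n)$, holomorphic on $U_t$, such that $\hat u=f$ on $A_t$.*

*ii) For all $u\in L_1^4$,*
$$\|S_tu\|_4\le C\|u\|,\qquad\|T_tu\|_\infty+\|\Pi S_tu\|_4\le C|t|^{1/4}\|u\|.$$

*iii) If $u$ is fixed and $t'\to t$, then $T_{t'}u\to T_tu$ almost everywhere and $S_{t'}u\to S_tu$ in $L^4$.*

**Proof.** For i) and ii) we may assume $t\neq0$. Put $r=|t|^{1/2}$.

i) On the circle $|x|=r$, expand $f=\sum_{l\in\mathbf Z}c_lx^l$. Since $f$ is $C^2$, we have $\sum|l\,c_l|\,r^l<\infty$. On this circle the condition is $f=u^+(x)+u^-(t/x)-u(0)$. It holds if and only if, on $U_t$,
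$$u^+(x)=\sum_{l\ge0}c_lx^l,\qquad u^-(y)=\sum_{l\ge0}c_{-l}\,(y/t)^l.$$
These functions are $C^1$ on the closed discs of radius $r$, and they determine $T_tu$. Outside $U_t$ we must then put $u=f-T_tu$. The two definitions agree on the circles, so $u\in L_1^4$.

ii) For $|x|\ge r$ we have $|\iota(x)|\le r$, and so $|u^-\circ\iota-u(0)|\le Cr^{1/2}\|u\|$. This bounds $T_tu$ and the first term of $S_tu$.

For the second term, note that $|x|^4|\iota'|^2=r^4$. The change of variable $y=\iota(x)$ therefore gives
$$\int_{r\le|x|\le1}|x|^4\,|\iota^*\partial u^-|^4=r^4\int_{r^2\le|y|\le r}|\partial u^-|^4 .$$
Since $|x|\ge r$, this yields $\|\chi\,\iota^*\partial u^-\|_4\le C\|u\|$. Since $\iota^*\partial u^-$ is $J_{\rm st}$-linear, the same identity and (1) yield $\|\Pi(\chi\,\iota^*\partial u^-)\|_4\le Cr\|u\|$.

iii) The first assertion follows from the continuity of $u$. Suppose that $u^\pm$ are $C^1$. Then $S_{t'}u\to S_tu$ almost everywhere, and boundedly since $|\iota'|\le1$. Hence the convergence holds in $L^4$. The general case follows by density and ii). ∎

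### 3.3. The equation on $\Sigma_t$, transferred to $\Sigma_0$

We now apply $T_t$ and $S_t$ at all the nodes, and extend the results by zero. Let $\lambda=(t,J)$ be near $\lambda_0=(0,J_0)$. For $\eta=(v,\xi)\in X$, put $u=f_0+\xi$ on each $A_0$, as a function with values in $\mathbf C^n$. On $\Sigma_0\setminus U_t$ put
$$\zeta=\xi+T_tu,\qquad\omega=\nabla\xi+S_tu.$$
Define $\mathcal F_\lambda(\eta)\in Y$ by
$$\mathcal F_\lambda(\eta)=\begin{cases}a_J(v,\zeta)\,\omega+b_J(v,\zeta)&\text{on }\Sigma_0\setminus U_t,\\ \Pi\,\bar\partial u&\text{on }U_t.\end{cases}$$
This makes sense as soon as
$$\rho_t(\eta)=|v|+\sup_{\Sigma_0\setminus U_t}|\zeta|$$
is smaller than a fixed small $\delta_0$, however large $\|\eta\|$ may be. By 3.2 ii), $\rho_t(\eta)\le C(\|\eta\|+|t|^{1/4})$.

**Proposition.** *The formula $f=\exp_{f_0}\zeta$ gives a bijection between the zeros $\eta$ of $\mathcal F_\lambda$ with $\rho_t(\eta)<\delta_0$ and the points $(t,v,J,f)\in Z$ with*
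$$|v|+\sup_{\Sigma_0\setminus U_t}\operatorname{dist}(f,f_0)<\delta_0.$$
*The left-hand side equals $\rho_t(\eta)$.*

**Proof.** The map $f$ equals $\hat u$ on each $A_{t_i}$. So it is of class $L_1^4$ on $\Sigma_t$, and it has homology class $A$ because it is close to $f_0$.

The equation on $U_t$ says that $u$ is holomorphic there. In that case $\omega=\nabla\zeta$, and the equation on $\Sigma_0\setminus U_t$ says that $f$ is $(j_v,J)$-holomorphic. The condition $\xi(p)\in TH$ says that $f(p)\in H$.

Conversely, a holomorphic $f$ is $C^2$. By 3.2 i), it comes from exactly one $\xi$ for which $u$ is holomorphic on $U_t$. ∎

### 3.4. The estimate

**Proposition.**

*i) For fixed small $\eta$, the map $\lambda\mapsto\mathcal F_\lambda(\eta)$ is continuous. Also $\mathcal F_{\lambda_0}(0)=0$.*

*ii) Given $\epsilon>0$, there are $\delta>0$ and a neighbourhood $\mathcal N$ of $\lambda_0$ such that*
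$$\|\mathcal F_\lambda(\eta)-\mathcal F_\lambda(\eta')-D(\eta-\eta')\|_4\le\epsilon\,\|\eta-\eta'\|\tag{3}$$
*whenever $\lambda\in\mathcal N$, $\rho_t(\eta)\le\delta$ and $\|\eta'\|\le\delta$.*

*Comment.* Only $\eta'$ is assumed small in $L_1^4$. This is why (3) will also give the surjectivity of gluing.

**Proof.** Part i) follows from 3.2 iii) and dominated convergence.

For ii), write $w=(v,\zeta)$ and $\sigma=\xi-\xi'$, and use primes for the objects attached to $\eta'$. Then
$$w-w'=(v-v',\sigma+T_t\sigma),\qquad\omega-\omega'=\nabla\sigma+S_t\sigma.$$
By 3.2 ii), $\|w-w'\|_\infty+\|\omega-\omega'\|_4\le C\|\eta-\eta'\|$.

As $\delta\to0$ and $\lambda\to\lambda_0$, the norms $\|w\|_\infty$ and $\|w'\|_\infty$ tend to $0$. So does $\|\omega'\|_4\le C\|\eta'\|+\|S_tf_0\|_4$, by 3.2 iii).

On $\Sigma_0\setminus U_t$, the form to be estimated is
$$\begin{aligned}&\big(a_J(w)-\Pi\big)(\omega-\omega')+\big(a_J(w)-a_J(w')\big)\,\omega'\\&\qquad+\big(b_J(w)-b_J(w')-\beta(w-w')\big)+\big(\Pi S_t\sigma+\beta(0,T_t\sigma)\big).\end{aligned}$$
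Each of the four terms has $L^4$ norm $o(1)\|\eta-\eta'\|$:

- the first, because $a_J(w)\to\Pi$ uniformly;
- the second, because $a_J$ is uniformly Lipschitz in $w$ and $\|\omega'\|_4\to0$;
- the third, because the derivative of $b_J$ tends uniformly to $\beta$ on the segment $[w',w]$;
- the fourth, by 3.2 ii).

On $U_t$, the form to be estimated is $-\Pi\,\partial\sigma-\beta(\eta-\eta')$. By (1), and since $U_t$ has area $O(|t|)$, its $L^4$ norm is at most $C|t|^{1/4}\|\eta-\eta'\|$. ∎

### 3.5. End of the proof

Let $\pi:X\to K$ be the $L^2$-orthogonal projection. By 3.1, $\Lambda=(D,\pi):X\to Y\times K$ is an isomorphism. Give $Y\times K$ the sum norm, put $M=\|\Lambda^{-1}\|$, and apply 3.4 with $\epsilon=1/(2M)$.

*Construction of the solutions.* Choose $\delta_1\le\delta$ and shrink $\mathcal N$ so that $\|\eta\|\le\delta_1$ implies $\rho_t(\eta)\le\delta$. For $k\in K$, inequality (3) shows that
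$$\eta\mapsto\eta-\Lambda^{-1}\big(\mathcal F_\lambda(\eta),\ \pi\eta-k\big)$$
is $\frac12$-Lipschitz on the ball $\{\|\eta\|\le\delta_1\}$. By 3.4 i), it moves $0$ by at most $\delta_1/2$ if $\mathcal N$ is small and $k$ lies in a small closed ball $K_1\subset K$. We take $\mathcal N$ and $K_1$ to be $\Gamma_0$-invariant.

So this ball contains a unique solution $\eta(\lambda,k)$ of
$$\mathcal F_\lambda(\eta)=0,\qquad\pi\eta=k.$$
The contraction is uniform, and for each fixed $\eta$ it is continuous in $(\lambda,k)$. Hence $\eta(\lambda,k)$ is continuous.

By 3.3 we obtain an injective map
$$\Psi:\mathcal N\times K_1\to Z,\qquad\Psi(\lambda_0,0)=c_0 .$$
It is $\Gamma_0$-equivariant, since all the constructions are. It is continuous, because $f$ is given by $\exp_{f_0}\xi$ away from the necks and by (2) on them, and these formulas do not involve $t$.

It is moreover a homeomorphism onto its image. Indeed, suppose that $\Psi(\lambda_\nu,k_\nu)\to\Psi(\lambda,k)$. Then $\lambda_\nu\to\lambda$, and by continuity and injectivity $k$ is the only limit point of $(k_\nu)$ in the compact set $K_1$.

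*The image is a neighbourhood of $c_0$.* Let $c_\nu\to c_0$ in $Z$. By 3.3, for large $\nu$ the point $c_\nu$ comes from a zero $\eta_\nu$ of $\mathcal F_{\lambda_\nu}$, where $\lambda_\nu\to\lambda_0$ and $\rho_{t_\nu}(\eta_\nu)\to0$. Inequality (3) with $\eta'=0$ gives
$$\|D\eta_\nu\|_4\le\frac1{2M}\|\eta_\nu\|+\|\mathcal F_{\lambda_\nu}(0)\|_4.$$
We have $\xi=\zeta-T_t(f_0+\xi)$ outside $U_t$, and $U_t$ has area $O(|t|)$. Therefore
$$\|\pi\eta_\nu\|\le C\|\eta_\nu\|_2\le C\rho_{t_\nu}(\eta_\nu)+C|t_\nu|^{1/4}\big(1+\|\eta_\nu\|\big).$$
Combining the two inequalities,
$$\|\eta_\nu\|\le M\|\Lambda\eta_\nu\|\le\big(\tfrac12+o(1)\big)\|\eta_\nu\|+o(1).$$
So $\eta_\nu\to0$. By uniqueness, $c_\nu=\Psi(\lambda_\nu,\pi\eta_\nu)$ for large $\nu$.

Thus $\Psi$ is an equivariant homeomorphism between neighbourhoods of $(0,J_0,0)$ in $\mathbf C^m\times\mathcal J(V)\times K$ and of $c_0$ in $Z$. It preserves $t$ and $J$. Dividing by $\Gamma_0$, and using 2.3 and 3.1, we obtain $\widetilde\phi$. The source of $\Psi(t,J,k)$ is $\Sigma_t$, which keeps the $i$-th node exactly when $t_i=0$. This proves Theorem 1. ∎

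## 4. The action of $\Gamma_0$ on the gluing parameters

We show that this action cannot be left out of Theorem 1. Let $V=\mathbf{CP}^1$. Let $\Sigma_0$ consist of two spheres with coordinates $x$ and $y$, joined at $x=y=0$, and let $f_0$ be $x^2$ on the first and $y$ on the second. Then $H^1(f_0^*TV)=0$, so $C_0$ is normally generic. The group $\Gamma_0$ is generated by $x\mapsto-x$, which sends $t=xy$ to $-t$.

Here $K$ is isomorphic to the quotient of $H^0(f_0^*TV)$ by the image under $df_0$ of the holomorphic vector fields vanishing at the node. The first space is spanned by $1,x,\dots,x^4,y,y^2$, and the second by $x^2,x^3,y,y^2$. So $K$ has the basis $1,x,x^4$, on which the generator acts with signs $+,-,+$.

By Theorem 1, the moduli space near $C_0$ is $(\mathbf C^2/\pm1)\times\mathbf C^2$. This is not a topological manifold, since its local homology at the origin has $2$-torsion. The locus of nodal curves is $(\mathbf C/\pm1)\times\mathbf C^2$, which is a manifold. A chart in $\mathbf C\times(\mathbf C^3/\Gamma_0)$ whose first coordinate vanishes exactly on the nodal curves would make the moduli space locally the product of this locus by $\mathbf C$. Hence no such chart exists.

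## References

[ACG] E. Arbarello, M. Cornalba and P. Griffiths, *Geometry of algebraic curves, II*, Grundlehren **268**, Springer, 2011.

[F] A. Floer, *Morse theory for Lagrangian intersections*, J. Diff. Geom. **28** (1988), 513–547.

[FO] K. Fukaya and K. Ono, *Arnold conjecture and Gromov–Witten invariant*, Topology **38** (1999), 933–1048.

[HK] J. H. Hubbard and S. Koch, *An analytic construction of the Deligne–Mumford compactification of the moduli space of curves*, J. Diff. Geom. **98** (2014), 261–313.

[HWZ] H. Hofer, K. Wysocki and E. Zehnder, *Applications of polyfold theory I: the polyfolds of Gromov–Witten theory*, Mem. Amer. Math. Soc. **248** (2017).

[IS1] S. Ivashkovich and V. Shevchishin, *Structure of the moduli space in a neighborhood of a cusp-curve and meromorphic hulls*, Invent. Math. **136** (1999), 571–602.

[IS2] S. Ivashkovich and V. Shevchishin, *Deformations of noncompact complex curves and meromorphic envelopes of spheres*, arXiv math/9812005.

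[LT] J. Li and G. Tian, *Virtual moduli cycles and Gromov–Witten invariants of general symplectic manifolds*, in: *Topics in symplectic 4-manifolds*, Int. Press, 1998, 47–83.

[Mo] G. Mondello, *A criterion of convergence in the augmented Teichmüller space*, Bull. London Math. Soc. **41** (2009), 733–746.

[MS] D. McDuff and D. Salamon, *$J$-holomorphic curves and symplectic topology*, 2nd ed., Amer. Math. Soc., 2012.

[P] J. Pardon, *An algebraic approach to virtual fundamental cycles on moduli spaces of pseudo-holomorphic curves*, Geom. Topol. **20** (2016), 779–1034.

[RRS] J. Robbin, Y. Ruan and D. Salamon, *The moduli space of regular stable maps*, Math. Z. **259** (2008), 525–574.

[RS] J. Robbin and D. Salamon, *A construction of the Deligne–Mumford orbifold*, J. Eur. Math. Soc. **8** (2006), 611–699.

[RT] Y. Ruan and G. Tian, *A mathematical theory of quantum cohomology*, J. Diff. Geom. **42** (1995), 259–367.

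[Sh] V. Shevchishin, *Pseudoholomorphic curves and the symplectic isotopy problem*, arXiv math/0010262.

[Sie] B. Siebert, *Gromov–Witten invariants for general symplectic manifolds*, arXiv dg-ga/9608005.

[Sik1] J.-C. Sikorav, *Some properties of holomorphic curves in almost complex manifolds*, in: *Holomorphic curves in symplectic geometry*, Progress in Math. **117**, Birkhäuser, 1994, 165–189.

[Sik2] J.-C. Sikorav, *The gluing construction for normally generic $J$-holomorphic curves*, arXiv, February 2001; Fields Inst. Commun. **35** (2003), 175–199.

[Sw] M. Swaminathan, *Rel-$C^\infty$ structures on Gromov–Witten moduli spaces*, J. Symplectic Geom. **19** (2021), 413–473.
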